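\documentclass[preprint,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{\bf The Casimir-Polder force on a two-level atom in a thermal bath to all orders in the atom-field coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibrium force $F$ between a two-level atom and a plane wall without expanding in the atom-field coupling. For a conducting wall we prove that $F$ is attractive and lies between the second-order Casimir-Polder force and the electrostatic image force, up to an explicit correction for the size of the atom. This holds for every coupling strength, temperature and polarization direction, and both bounds are sharp. We then bound the relative error of second-order theory uniformly in distance and temperature. For typical atomic parameters the bound is about three percent. Finally, we prove that the Lifshitz formula, evaluated with the exact polarizability $\alpha$ of the isolated atom, has a relative error of order $\alpha/z^3$ at distance $z$, for a conducting wall as well as for an absorbing dielectric one. The van der Waals, Casimir-Polder and Lifshitz laws, and the saturation of the force at high temperature, thus become theorems about the fully coupled system.
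\end{abstract}

\maketitle

\section{Introduction}

A wall changes the fluctuations of the electromagnetic field, and a nearby atom feels a force as a result \cite{CP}. At finite temperature this force depends on three lengths: the atom-wall distance, the transition wavelength of the atom and the thermal wavelength \cite{Lifshitz}.

Zhu and Yu \cite{ZY} analyzed the resulting regimes for a two-level atom in multipolar coupling with the field near a conducting plane. With the formalism of Ref.~\cite{DDC} they found, for arbitrary polarization, the level shifts and their thermal average to second order in the dipole moment. At the same order it is known that the equilibrium force saturates at high temperature \cite{MF,EBS,ZYW}, and that an atom out of equilibrium with the photons can be repelled \cite{ZYW}. Real materials have also been included \cite{BS,EBS,ZhouYu}. These calculations do not bound the orders that they omit. The omission matters in principle, because far from the wall the force is a small remainder of two large and opposite contributions \cite{ZY}.

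Less is known beyond second order. Harmonic oscillator models are exactly solvable \cite{IHA}, and level shifts and widths can be included at weak coupling \cite{BKWD}. For a two-level atom there is an exact expression for the force \cite{IBHBD}, but it contains an unknown dressed polarizability which itself depends on the distance. The path integral treatment of Cornu and Martin \cite{CM} recovers the standard laws without rigorous error estimates. The closest rigorous result that we know is due to Olivieri \cite{Olivieri}. It concerns hydrogen at zero temperature with the field restricted to at most one photon. Part of its error does not decay with distance, so it establishes the retarded law only over a finite range.

In this paper we keep all orders and all photon numbers in the model of Ref.~\cite{ZY}, and we obtain two-sided bounds on the equilibrium force with explicit constants. To our knowledge, such bounds have not been given before. We rely on the known equivalence of a two-level system in a bosonic field with an Ising ferromagnet \cite{EL,SD,Spohn}, and add two main ingredients. One is a convexity property of the second-order force. The other is a bound on the dressed polarizability which holds at every coupling and temperature.

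In Sec.~II we express the exact force through the statistical functions of the atom and the field. In Sec.~III we derive the bounds, apply them at low and high temperature, and treat a dielectric wall. Section IV summarizes the results and their scope.

\section{The exact force and the statistical functions}

We set $\hbar=c=k_B=4\pi\varepsilon_0=1$ and $\beta=1/T$. The atom is at rest at a distance $z$ from a perfectly conducting plane, and the Hamiltonian is
\begin{equation}
H=\frac{\omega_0}{2}\sigma_z+H_F-\sigma_x\int d^3r\,\rho({\bf r}-{\bf r}_A)\,\bm\mu\cdot{\bf E}({\bf r})\;.\label{H}
\end{equation}
Here $H_F$ is the free field Hamiltonian. The real vector $\bm\mu$ has components $\mu_\parallel$ and $\mu_\perp$ parallel and normal to the wall. The polarization self-energy is a $z$-independent number, since $\sigma_x^2=1$, and is left out.

Beyond second order the dipole must be given a size. We take $\rho$ to be any bounded, nonnegative, spherically symmetric function of unit integral which vanishes outside a radius $a$. Its Fourier transform is $\hat\rho(\omega)$. We assume throughout that
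\begin{equation}
z\ge 2a\;,\qquad 0<\beta<\infty\;,
\end{equation}
and write $L=2z$, $y=\beta\omega_0/2$ and $\xi_n=2\pi nT$. For a function $p$ on the real line, $\hat p(\xi)=\int p(\tau)e^{i\xi\tau}d\tau$, $\|p\|=\int|p|\,d\tau$, and $p_\beta(\tau)=\sum_jp(\tau+j\beta)$. Unless stated otherwise, sums run over all integers.

The field enters through the imaginary-time vacuum correlation function of the operator that multiplies $\sigma_x$,
\begin{equation}
K(\tau)=\int_0^\infty J(\omega)e^{-\omega|\tau|}d\omega\;.
\end{equation}
Summing over the modes of the half space gives
\begin{equation}
J(\omega)=\frac{\omega^3\hat\rho^2}{\pi}\int_0^1du\,\big[\mu_\parallel^2(1+u^2)\sin^2(\omega zu)+2\mu_\perp^2(1-u^2)\cos^2(\omega zu)\big]\;.
\end{equation}
We mark free-space quantities by a subscript $f$. Then $J_f=2\mu^2\omega^3\hat\rho^2/3\pi$, and
\begin{equation}
0\le J\le 2J_f\;.\label{J2}
\end{equation}

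Let $B=K-K_f$ be the boundary part and let $b=-\partial B/\partial L$. For a point dipole these are $\mu_\parallel^2B_\parallel+\mu_\perp^2B_\perp$ and $k=\mu_\parallel^2k_\parallel+\mu_\perp^2k_\perp$, where
\begin{align}
B_\perp&=\frac{4}{\pi(\tau^2+L^2)^2}\;,& B_\parallel&=\frac{4(L^2-\tau^2)}{\pi(\tau^2+L^2)^3}\;,\nonumber\\
k_\perp&=\frac{16L}{\pi(\tau^2+L^2)^3}\;,& k_\parallel&=\frac{16L(L^2-2\tau^2)}{\pi(\tau^2+L^2)^4}\;.\label{k}
\end{align}
With $x=L|\xi|$ one has $\hat B_\perp=2(1+x)e^{-x}/L^3$ and
\begin{equation}
\hat k_\perp=\frac{2(3+3x+x^2)e^{-x}}{L^4}\;,\qquad
\hat k_\parallel=\frac{(3+3x+2x^2+x^3)e^{-x}}{L^4}\;.\label{khat}
\end{equation}
To restore the size, write $\hat\rho^2=\int e^{-i\omega s}dm(s)$, where $m$ is an even probability measure on $[-2a,2a]$. Then $B$ and $b$ are the $m$-averages of the point functions evaluated at $\tau+is$. A shift of the contour gives
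\begin{equation}
\hat b(\xi)=M(\xi)\hat k(\xi)\;,\qquad 1\le M(\xi)=\int\cosh(\xi s)\,dm(s)\le\cosh 2a\xi\;.\label{M}
\end{equation}

We now integrate out the field in the eigenbasis of $\sigma_x$ \cite{EL,SD,Spohn}. The free energy shift is
\begin{equation}
U=-T\ln\Big\langle\exp\Big[\frac12\int_0^\beta\!\!\int_0^\beta K_\beta(s-t)\,\sigma_s\sigma_t\,ds\,dt\Big]\Big\rangle_0\;.\label{U}
\end{equation}
The average is over paths $\sigma_t=\pm1$ on a circle of length $\beta$. The initial sign is random, and the flips form a Poisson process of rate $\omega_0/2$, conditioned to be even in number.

Equation (\ref{U}) is an identity for finitely many modes, and it defines $U$ in the continuum. The limit is unambiguous: since $\int J\,d\omega/\omega<\infty$, finite-mode kernels approximate $K$ in the norm $\|\cdot\|$, and the exponent then converges uniformly over paths.

The statistical functions of the dressed atom are
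\begin{equation}
C(\tau)=\langle\sigma_0\sigma_\tau\rangle\;,\qquad \chi(\xi_n)=\int_0^\beta C(\tau)\cos(\xi_n\tau)\,d\tau\;,
\end{equation}
where the average now includes the weight in Eq.~(\ref{U}), and $C$ is extended periodically. Counting attraction as positive, we differentiate Eq.~(\ref{U}) and find
\begin{equation}
F=\frac{\partial U}{\partial z}=\int_{-\infty}^\infty b(\tau)C(\tau)\,d\tau=T\sum_n\hat b(\xi_n)\chi(\xi_n)\;.\label{F}
\end{equation}
This is the thermal form of the known exact expression \cite{IBHBD}. Our task is to control $\chi$, which depends on $\bm\mu$, $z$ and $T$.

A free atom of frequency $\omega$ has the correlation function
\begin{equation}
c_\omega(\tau)=\frac{\cosh[\omega(\beta/2-\tau)]}{\cosh(\beta\omega/2)}\;,\qquad 0\le\tau\le\beta\;.
\end{equation}
The dressed atom behaves as a mixture of free atoms. For finitely many modes, let $E_i$ and $P_i$ be the eigenvalues and Gibbs weights of $H$. Let $\nu$ be the probability measure which puts the mass $P_i|\langle j|\sigma_x|i\rangle|^2$ at $|E_j-E_i|$. Pairing the terms $(i,j)$ and $(j,i)$ gives
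\begin{equation}
C(\tau)=\int c_\omega(\tau)\,d\nu(\omega)\;,\qquad
\chi(\xi_n)=\int\frac{2\omega\tanh(\beta\omega/2)}{\omega^2+\xi_n^2}\,d\nu(\omega)\;,\label{spec}
\end{equation}
where the last integrand is $\beta$ at $\omega=\xi_n=0$. In particular, $\chi$ is nonnegative and nonincreasing in $|n|$.

The interaction commutes with $\sigma_x$, so $[H,\sigma_x]=i\omega_0\sigma_y$. The second moment of $\nu$ is therefore $\omega_0^2$, whatever the coupling. In the continuum limit this makes the measures $\nu$ tight, and any weak limit point satisfies Eq.~(\ref{spec}) together with
\begin{equation}
\int d\nu=1\;,\qquad\int\omega^2d\nu\le\omega_0^2\;.\label{sum}
\end{equation}

\section{Bounds on the force at arbitrary coupling}

We begin with bounds which hold in all regimes at once. The low and high temperature limits will then follow from them.

\subsection{Basic results}

We compare $F$ with three forces,
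\begin{align}
F_{\rm vdW}&=\hat k(0)=\frac{3(\mu_\parallel^2+2\mu_\perp^2)}{16z^4}\;,\\
F^{(2)}&=T\sum_n\hat k(\xi_n)\chi_0(\xi_n)\;,\qquad\chi_0(\xi)=\frac{2\omega_0\tanh y}{\omega_0^2+\xi^2}\;,\\
F_{\rm L}&=T\sum_n\hat b(\xi_n)\chi_f(\xi_n)\;.
\end{align}
The first is the image, or van der Waals, force. The second is the derivative of the thermally averaged second-order shift of Ref.~\cite{ZY}. The third is the Lifshitz formula with the exact response $\chi_f$ of the atom in free space at temperature $T$. The bare and exact static polarizabilities are $\alpha_0=2\mu^2/3\omega_0$ and $\alpha=\mu^2\chi_f(0)/3$.

Define also
\begin{equation}
\gamma=1+34\frac{a^2}{z^2}\;,\qquad \eta=2(e^g-1)(1+4\omega_0t_c)\;,
\end{equation}
\begin{equation}
g=\frac{8\mu^2}{3\pi}\int_0^\infty\omega\hat\rho^2d\omega\;,\qquad
t_c=\frac{\int_0^\infty\hat\rho^2d\omega}{\int_0^\infty\omega\hat\rho^2d\omega}\;.
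\end{equation}
The number $\eta$ depends on neither $z$ nor $T$. We shall prove that, for every $\bm\mu\neq0$, $\omega_0>0$, $T>0$ and $z\ge2a$,
\begin{align}
F^{(2)}\le F&\le\gamma F_{\rm vdW}\;,\label{R1}\\
F&\le\gamma(1+\eta)F^{(2)}\;,\label{R2}\\
\Big|\ln\frac{F}{F_{\rm L}}\Big|&\le22(1+\eta)\frac{\alpha}{z^3}\;.\label{R3}
\end{align}
Since the constants do not depend on $T$, the bounds persist as $T\to0$.

\subsubsection{The size of the atom}

Let $|s|\le L/2$ and $w=(\tau+is)^2+L^2$. Then ${\rm Re}\,w\ge\frac34(\tau^2+L^2)$, so $L^2/w$ lies in the disk with diameter $[0,4/3]$. At the argument $\tau+is$ we have $k_\parallel/k_\perp=3L^2/w-2$ and $B_\parallel/B_\perp=2L^2/w-1$. The moduli of these ratios are thus at most $2$ and $5/3$. With $k^*=(\mu_\perp^2+\frac12\mu_\parallel^2)k_\perp$, it follows that
\begin{equation}
|k(\tau+is)|\le\tfrac{256}{27}k^*(\tau)\;,\qquad |b|\le\tfrac{256}{27}k^*\;,\qquad 0\le\hat k^*\le\hat k\;,\label{kstar}
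\end{equation}
\begin{equation}
|b|\le\tfrac{128}{27}\mu^2k_\perp\;,\qquad|B|\le\tfrac{80}{27}\mu^2B_\perp\;,\qquad\|B\|\le\frac{20\mu^2}{27z^3}\;.\label{Bnorm}
\end{equation}
By Poisson summation and Eq.~(\ref{kstar}),
\begin{equation}
T\sum_n\hat k(\xi_n)\cosh z\xi_n={\rm Re}\sum_jk(j\beta+iz)\le\tfrac{256}{27}\,T\sum_n\hat k(\xi_n)\;.\label{cosh}
\end{equation}
Equation (\ref{M}) gives $M-1\le(2a/z)^2(\cosh z\xi-1)$, and hence $\sum\hat kM\le\gamma\sum\hat k$. Now $M$ increases and $\chi$ decreases with $|n|$. Chebyshev's sum inequality with the weights $\hat k(\xi_n)$ then yields
\begin{equation}
T\sum_n\hat k(\xi_n)\chi(\xi_n)\le F\le\gamma\,T\sum_n\hat k(\xi_n)\chi(\xi_n)\;.\label{size}
\end{equation}

\subsubsection{Bounds independent of the coupling}

Let $R(\omega)=\int k\,c_\omega\,d\tau$ be the second-order force on an atom of frequency $\omega$. Then $R(0)=F_{\rm vdW}$, $R(\omega_0)=F^{(2)}$, and the left side of Eq.~(\ref{size}) is $\int R\,d\nu$. We show that $R$ is nonincreasing and convex as a function of $\omega^2$. This needs care, because $k_\parallel$ changes sign and $\hat k_\parallel$ is not monotonic.

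By scaling we may set $\beta=\pi$. On $(0,\pi)$ one has $c_\omega=(4/\pi)\sum_{j=1,3,\dots}j\sin(j\tau)/(\omega^2+j^2)$. Therefore
\begin{equation}
-\frac{dR}{d(\omega^2)}=2\int_0^\infty dt\,te^{-\omega^2t}\int_0^{\pi/2}k_\beta(\tau)\phi_t(\tau)\,d\tau\;,\qquad
\phi_t=\frac4\pi\sum_{j=1,3,\dots}je^{-j^2t}\sin j\tau\;.\label{dR}
\end{equation}
Both properties of $R$ follow if the inner integral is nonnegative for all $t$.

We have $\phi_t=-(2/\pi)\,\partial\vartheta_2/\partial\tau$, where the theta function of nome $Q=e^{-4t}$ has Jacobi's product form
\begin{equation}
\vartheta_2=2Q^{1/4}\cos\tau\prod_{n\ge1}(1-Q^{2n})\big[(1-Q^{2n})^2+4Q^{2n}\cos^2\tau\big]\;.
\end{equation}
This is a power series in $\cos\tau$ with nonnegative coefficients. Hence $\phi_t/\sin\tau$ is nonnegative and nonincreasing on $(0,\pi/2)$. After an integration by parts, it is enough to show that
\begin{equation}
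S(u)=\int_0^uk_\beta(\tau)\sin\tau\,d\tau\ge0\qquad\text{for }0\le u\le\pi/2\;.\label{S}
\end{equation}
This is clear for $k_\perp$, which is positive. We therefore take $k=k_\parallel$ and distinguish two cases.

Suppose first that $L\ge3/2$. The function $(3+3x+2x^2+x^3)e^{-x}$ has the derivative $x(1+x-x^2)e^{-x}$, so it decreases for $x\ge3$. Its value $57e^{-3}$ at $x=3$ is below its value $3$ at $x=0$. Since $L\xi_n=2nL$, the sequence $\hat k(\xi_n)$, $n\ge0$, is decreasing. Summation by parts gives
\begin{equation}
S(u)=\frac1\pi\sum_{n\ge0}\big[\hat k(\xi_n)-\hat k(\xi_{n+1})\big]\frac{1-\cos(2n+1)u}{2n+1}\ge0\;.
\end{equation}

Suppose next that $L<3/2$. On the positive axis $k$ changes sign once, from plus to minus, at $\tau_0=L/\sqrt2<\pi/2$. Also $\tau k_\parallel=\frac12(\tau^2k_\perp)'$, so $\int_0^\infty\tau k\,d\tau=0$. Let $f_u(\tau)$ equal $|\sin\tau|$ within a distance $u$ of a multiple of $\pi$, and zero elsewhere. Then
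\begin{equation}
S(u)=\int_0^\infty k(\tau)\Big[f_u(\tau)-\frac{\sin\tau_0}{\tau_0}\,\tau\Big]d\tau\;.
\end{equation}
For $u\ge\tau_0$ the bracket has the sign of $k$, so $S(u)\ge0$.

For $u<\tau_0$ we use the derivatives of $k$. Up to positive factors, $k'$ is $-\tau(L^2-\tau^2)$ and $k''$ is $-(7\tau^4-12L^2\tau^2+L^4)$. Thus $k$ decreases on $(0,\tau_0)$ and is concave beyond $\sqrt{12/7}\,L$. This point lies below $\pi-\tau_0$, because $2\pi/3-1/\sqrt2>\sqrt{12/7}$. Each pair $k(j\pi+\tau)+k(j\pi-\tau)$ with $j\ge1$ therefore decreases on $(0,\tau_0)$, and so does $k_\beta$. On this interval $S'$ can only change sign from plus to minus, and we get $S(u)\ge\min\{S(0),S(\tau_0)\}=0$. This proves Eq.~(\ref{S}).

We now apply Jensen's inequality to the spectral measure, in the manner of Falk and Bruch \cite{FB}. With Eq.~(\ref{sum}) it gives
\begin{equation}
R(\omega_0)\le\int R\,d\nu\le R(0)\;.
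\end{equation}
Together with Eq.~(\ref{size}), this is Eq.~(\ref{R1}).

Both bounds are sharp apart from the size factor. As $\mu\to0$, $C$ tends to $c_{\omega_0}$. As $\mu\to\infty$ with the other parameters fixed, the two constant paths dominate Eq.~(\ref{U}), since they have positive free probability and are the only maximizers of the exponent. Then $C\to1$ and $F/F_{\rm vdW}\to1$.

\subsubsection{The error of second-order theory}

We next prove that, for any spectral density obeying Eq.~(\ref{J2}),
\begin{equation}
\chi(\xi_n)\le(1+\eta)\chi_0(\xi_n)\;.\label{chi}
\end{equation}
Equation (\ref{R2}) then follows from Eq.~(\ref{size}).

The susceptibility bound of Ref.~\cite{HHS} requires $\|K\|/\omega_0$ to be small. This ratio is of order $\alpha_0/a^3$, which is not small for an atom. We use instead a random bond representation \cite{FK}, which has been applied to the phase transition of the spin-boson model \cite{Spohn,BHKP}. We combine it with the renewal property of Poisson intervals, familiar from the polaron problem \cite{MV}.

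Up to a constant factor, the weight in Eq.~(\ref{U}) is
\begin{equation}
\exp\int_0^\beta ds\int_0^\infty dl\;2K(l)\,{\bf 1}[\sigma_s=\sigma_{s+l}]\;.
\end{equation}
Given the path, draw arcs $[s,s+l]$ on the circle as a Poisson process whose intensity is this integrand. An arc may wrap around the circle. By Eq.~(\ref{J2}), the arcs can be realized as a subset of a Poisson process $\Pi$ of intensity $4K_f(l)\,ds\,dl$. The normalization of the Poisson law cancels the weight above. Hence, given the arcs, the path has the free law conditioned on equal signs at the two ends of each arc.

These conditions involve only flips in the part of the circle covered by arcs. Let $v_1$ and $v_2$ be the uncovered lengths in $[0,\tau]$ and $[\tau,\beta]$, and put $X=e^{-\omega_0v_1}$, $Y=e^{-\omega_0v_2}$. Before periodicity is imposed, the flip parities in the two uncovered sets are independent, with means $X$ and $Y$. Let $e_1,e_2=\pm1$ be the flip parities in the two covered sets. Given these and an even total, the mean of $\sigma_0\sigma_\tau$ is
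\begin{equation}
\frac{e_1X+e_2Y}{1+e_1e_2XY}\le\frac{X+Y}{1+XY}\;.\label{XY}
\end{equation}
On $[0,1]^2$ both partial derivatives of the right side lie in $[0,1]$. Without arcs the right side equals $c_{\omega_0}(\tau)$. We may therefore replace the arcs by $\Pi$, and obtain
\begin{equation}
C(\tau)-c_{\omega_0}(\tau)\le\Delta(\tau)+\Delta(\beta-\tau)\;,\qquad
\Delta(\tau)={\mathbb E}\,e^{-\omega_0v(\tau)}-e^{-\omega_0\tau}\;.\label{Delta}
\end{equation}
Here $v(\tau)$ is the length in $[0,\tau]$ left uncovered by $\Pi$.

Consider intervals of the same intensity on the infinite line. The mean number of them that contain a given segment of length $t$ is
\begin{equation}
q(t)=4\int_t^\infty(l-t)K_f(l)\,dl=\frac{8\mu^2}{3\pi}\int_0^\infty\omega\hat\rho^2e^{-\omega t}d\omega\;.
\end{equation}
Thus $q(0)=g$ and $\int_0^\infty q\,dt=gt_c$. A point of the circle is covered with probability at most $1-e^{-g}$, which gives a first estimate,
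\begin{equation}
\Delta(\tau)\le\omega_0\tau(1-e^{-g})\;.\label{D1}
\end{equation}

For a second estimate put $t=\tau/2\le\beta/2$. The Schwarz inequality gives ${\mathbb E}\,e^{-\omega_0v(\tau)}\le{\mathbb E}\,e^{-2\omega_0v(t)}$. The probability that some arc runs across the whole of $[t,\beta]$ is at most $q(\beta-t)\le q(t)$. Any other arc meeting $[0,t]$ has exactly one lift to the line that meets $[0,t]$, and these lifts form part of the process on the line. Let $h(t)$ be the mean of $e^{-2\omega_0v(t)}$ for the process on the line. Then
\begin{equation}
{\mathbb E}\,e^{-\omega_0v(\tau)}\le D(\tau)\equiv h(\tau/2)+q(\tau/2)\;.\label{D2}
\end{equation}

The integral of $h$ can be found exactly. On the line, points $t_1<\dots<t_n$ are all uncovered with probability $e^{-g}\prod_{i<n}e^{q(t_{i+1}-t_i)-g}$. If we expand $h$ in powers of $\omega_0$, its Laplace transform becomes a geometric series, with the sum
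\begin{equation}
\int_0^\infty e^{-\zeta t}h(t)\,dt=\frac{1+\Omega\,r(\zeta)}{\zeta+\Omega[1+\zeta r(\zeta)]}\;,\qquad
r(\zeta)=\int_0^\infty e^{-\zeta t}(e^{q(t)}-1)\,dt\;,
\end{equation}
where $\Omega=2\omega_0e^{-g}$. The series converges for $\zeta>2\omega_0$, and the identity extends to all $\zeta>0$ by analyticity. Letting $\zeta\to0$ gives $\int_0^\infty h\,dt=e^g/2\omega_0+r(0)$.

By convexity $e^q-1\le(e^g-1)q/g$, so $r(0)\le(e^g-1)t_c$. Since $D\ge e^{-\omega_0\tau}$, we find
\begin{equation}
\int_0^\beta\Delta\,d\tau\le\int_0^\infty(D-e^{-\omega_0\tau})\,d\tau=\frac{e^g-1}{\omega_0}+2r(0)+2gt_c\le\frac{\eta}{2\omega_0}\;.\label{D3}
\end{equation}
Equations (\ref{Delta}), (\ref{D1}) and (\ref{D3}) now give
\begin{equation}
\chi(0)-\chi_0(0)\le\frac{\eta}{\omega_0}\min\{1,2y^2\}\le\frac{2\eta}{\omega_0}\tanh y=\eta\chi_0(0)\;.
\end{equation}

To pass to $n\ne0$, introduce the probability measure $d\tilde\nu=2\tanh(\beta\omega/2)\,d\nu/[\omega\chi(0)]$. Its density relative to $\nu$ is decreasing, so its second moment is also at most $\omega_0^2$. The function $\omega^2/(\omega^2+\xi_n^2)$ is increasing and concave in $\omega^2$. Hence
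\begin{equation}
\frac{\chi(\xi_n)}{\chi(0)}=\int\frac{\omega^2\,d\tilde\nu}{\omega^2+\xi_n^2}\le\frac{\omega_0^2}{\omega_0^2+\xi_n^2}=\frac{\chi_0(\xi_n)}{\chi_0(0)}\;.
\end{equation}
This proves Eq.~(\ref{chi}), and with it Eq.~(\ref{R2}).

For a uniform ball, $g=6\mu^2/\pi a^2$ and $t_c=4\pi a/15$. Take $\mu=ea$ with $e^2=1/137$, and $\omega_0a\le0.01$. Then $\eta<0.03$. For $z\ge100a$, all higher orders together increase the force by less than $3.4\%$, at any temperature and for any polarization.

\subsubsection{The error of the Lifshitz formula}

When time is discretized, Eq.~(\ref{U}) describes an Ising ferromagnet in zero field. The inequalities of Griffiths \cite{Griffiths} and Lebowitz \cite{Lebowitz} for such a system pass to the continuum limit. They state that $C\ge0$ and
\begin{equation}
0\le\langle\sigma_0\sigma_\tau\sigma_s\sigma_t\rangle-C(\tau)C(s-t)\le C(s)C(t-\tau)+C(t)C(s-\tau)\;.\label{GL}
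\end{equation}
The left inequality shows that $C$ grows with $K$, so $\chi_f(0)\ge\chi_0(0)$. With Eq.~(\ref{chi}) this gives
\begin{equation}
\alpha_0\tanh y\le\alpha\le(1+\eta)\alpha_0\tanh y\;.\label{alpha}
\end{equation}

We switch on the wall through the kernels $K_f+\lambda B$, $0\le\lambda\le1$. All of them obey Eq.~(\ref{J2}). Denote the atomic functions by $C^\lambda$ and $\chi^\lambda$. By Eq.~(\ref{GL}),
\begin{equation}
|\partial_\lambda C^\lambda|\le C^\lambda*|B|_\beta*C^\lambda\;,\label{conv}
\end{equation}
where $*$ is convolution on the circle. The Fourier coefficients of the right side are at most $\|B\|\chi^\lambda(0)\chi^\lambda(\xi_n)$. So any even integrable $p$ with $p\ge0$ and $\hat p\ge0$ satisfies
\begin{equation}
\int p\,|\partial_\lambda C^\lambda|\,d\tau\le\|B\|\,\chi^\lambda(0)\;T\sum_n\hat p(\xi_n)\chi^\lambda(\xi_n)\;.\label{p}
\end{equation}

Put $\Psi(\lambda)=\int b\,C^\lambda d\tau$, so that $\Psi(0)=F_{\rm L}$ and $\Psi(1)=F$. Choosing $p=k^*$ and using Eq.~(\ref{kstar}), we get
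\begin{equation}
|\Psi'(\lambda)|\le\tfrac{256}{27}\|B\|\,\chi^\lambda(0)\,\Psi(\lambda)\;.\label{Psi}
\end{equation}
Equations (\ref{chi}) and (\ref{alpha}) give $\mu^2\chi^\lambda(0)\le3(1+\eta)\alpha$. We insert this and Eq.~(\ref{Bnorm}), and integrate over $\lambda$. Since $\frac{256}{27}\cdot\frac{20}{27}\cdot3<22$, Eq.~(\ref{R3}) follows.

\subsection{Low temperature limit}

For $\beta\omega_0\gg1$ there are three distance regimes \cite{ZY}. Consider first short distances, $a\ll z\ll1/\omega_0$. One has $0\le1-c_{\omega_0}(\tau)\le\omega_0|\tau|\tanh y$. The integrals of $|\tau|$ against the positive parts of $k_\perp$ and $k_\parallel$ are $8/\pi L^3$ and $64/27\pi L^3$. These are smaller than $z\hat k_\perp(0)$ and $z\hat k_\parallel(0)$ respectively. Equation (\ref{R1}) thus gives
\begin{equation}
1-\omega_0z\tanh y\le\frac{F}{F_{\rm vdW}}\le1+34\frac{a^2}{z^2}\;.\label{short}
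\end{equation}
So the van der Waals law holds with its bare coefficient, however strong the coupling. The estimate is valid at every temperature.

At larger distances the dressing of the atom survives, but only through $\alpha$. We claim that, for a fixed atom,
\begin{equation}
F=\frac{3\alpha}{\mu^2}\sum_jk(j\beta)\,[1+o(1)]\qquad\text{as }z\to\infty\text{, uniformly in }T\;.\label{far}
\end{equation}
By Eq.~(\ref{R3}) and the argument leading to Eq.~(\ref{size}), we may replace $F$ by $T\sum\hat k\chi_f$. Fix a small frequency $\xi_*$. By Eq.~(\ref{cosh}), the terms with $|\xi_n|>\xi_*$ make up at most the fraction $10/\cosh z\xi_*$ of $\sum\hat k$.

For the other terms, Eqs.~(\ref{XY}) and (\ref{D2}) give $C_f(\tau)\le D(\tau)+D(\beta-\tau)$, and so
\begin{equation}
0\le\chi_f(0)-\chi_f(\xi_n)\le2\int_0^\infty(1-\cos\xi_n\tau)D(\tau)\,d\tau\;.
\end{equation}
The function $D$ is integrable and independent of $T$, so the right side tends to zero with $\xi_*$. Moreover, terms with $0<|\xi_n|\le\xi_*$ occur only if $\beta\ge2\pi/\xi_*$, and then $\chi_f(0)\ge(2/\omega_0)\tanh(\pi\omega_0/\xi_*)$. Letting first $z\to\infty$ and then $\xi_*\to0$, we may thus replace $\chi_f(\xi_n)$ by $\chi_f(0)$. Poisson summation gives Eq.~(\ref{far}).

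In the intermediate regime, $z\to\infty$ with $z/\beta\to0$, only $j=0$ contributes and we obtain the Casimir-Polder law
\begin{equation}
F\simeq\frac{3\alpha}{2\pi z^5}\;.
\end{equation}
In the long distance regime, where $z/\beta\to\infty$, the sum tends to $T\hat k(0)$ and we obtain the Lifshitz law
\begin{equation}
F\simeq\frac{9\alpha T}{16z^4}\,\frac{\mu_\parallel^2+2\mu_\perp^2}{\mu^2}\;.
\end{equation}
Both hold at any fixed coupling, with a coefficient that is finite and positive by Eq.~(\ref{alpha}).

\subsection{High temperature limit}

Every term of $F^{(2)}$ is positive, and the term $n=0$ is $F_{\rm vdW}\tanh(y)/y$. Since $\tanh(y)/y\ge1-y^2/3$, Eq.~(\ref{R1}) gives
\begin{equation}
1-\frac{\omega_0^2}{12T^2}\le\frac{F}{F_{\rm vdW}}\le1+34\frac{a^2}{z^2}\;.\label{high}
\end{equation}
For $T\gg\omega_0$ this one inequality covers all three distance regimes. The saturation found at second order \cite{MF,EBS,ZYW} is therefore exact, and the temperature needed to reach it does not grow with the coupling.

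Equation (\ref{high}) also rules out the $1/T$ decay of the average force reported in Ref.~\cite{ZY} for $z\ll\beta\ll1/\omega_0$. At second order, Refs.~\cite{EBS,ZYW} had already found a constant force in that regime.

\subsection{Dielectric wall}

Finally, let the wall be a passive, nonmagnetic half space with a local causal permittivity $\varepsilon(\omega)$, at the same temperature as the field. We mark its quantities by $\varepsilon$, and keep $B$, $b$ and $F_{\rm L}$ for the conductor.

In macroscopic QED the atom again couples linearly to a bosonic bath, so Eqs.~(\ref{U}) and (\ref{F}) remain valid. The standard reflected Green function \cite{WS,SB} gives $\hat B_\varepsilon(\xi)=M(\xi)G(i|\xi|)$ and $J_\varepsilon-J_f=\hat\rho^2\,{\rm Im}\,G(\omega)/\pi$, where
\begin{equation}
G(i\xi)=\int_\xi^\infty d\kappa\,e^{-\kappa L}\Big[\mu_\perp^2(\kappa^2-\xi^2)r_p+\tfrac12\mu_\parallel^2(\kappa^2r_p-\xi^2r_s)\Big]\;.
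\end{equation}
The Fresnel coefficients are $r_p=(\varepsilon\kappa-\kappa_1)/(\varepsilon\kappa+\kappa_1)$ and $r_s=(\kappa-\kappa_1)/(\kappa+\kappa_1)$, with $\kappa_1^2=\kappa^2+(\varepsilon-1)\xi^2$. Absorption invalidates Eq.~(\ref{J2}), and we use passivity in its place.

At imaginary frequency $r_p$ and $-r_s$ lie in $[0,1]$. Hence $0\le\hat B_\varepsilon\le\hat B$ and $0\le\hat b_\varepsilon\le\hat b$. The exact force $F_\varepsilon$ is therefore attractive, and Fourier inversion gives $|B_\varepsilon(\tau)|\le B(0)$ and $|b_\varepsilon(\tau)|\le b(0)$.

At real frequency, $\xi=-i\omega$, the contour runs from $-i\omega$ to $0$ and then to $\infty$. On its real part ${\rm Im}\,r_{s,p}\ge0$, so evanescent waves contribute nonnegatively to $B_\varepsilon$ and $b_\varepsilon$. On its imaginary part $|r_{s,p}|\le1$ and $|\kappa|\le\omega$. Propagating waves thus contribute at most $2\mu^2\omega^3/3$ in modulus to $G$, and at most $2\mu^2\omega^4/3$ to $\partial G/\partial L$. It follows that $B_\varepsilon\ge-4\mu^2/\pi\tau^4$ and $b_\varepsilon\ge-16\mu^2/\pi|\tau|^5$.

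We combine these facts with Eq.~(\ref{Bnorm}). With $u=|\tau|/L$,
\begin{equation}
-B_\varepsilon\le\frac{4\mu^2}{\pi L^4}\min\{3,u^{-4}\}\;,\qquad
-b_\varepsilon\le\frac{16\mu^2}{\pi L^5}\min\Big\{\frac{128}{27},u^{-5}\Big\}\le\frac{48\mu^2}{L}B_\perp\;.\label{neg}
\end{equation}
The last step is checked separately for $u\le3/4$ and $u\ge3/4$. The norm of $B_\varepsilon$ is $\hat B_\varepsilon(0)$ plus twice the integral of its negative part, so
\begin{equation}
\|B_\varepsilon\|\le\Big(2+\frac{64\cdot3^{3/4}}{3\pi}\Big)\frac{\mu^2}{L^3}\le\frac{7\mu^2}{3z^3}\;.
\end{equation}
By Eq.~(\ref{neg}), the function $p=b_\varepsilon+96\mu^2B_\perp/L$ satisfies $p\ge|b_\varepsilon|$. It also satisfies $0\le\hat p\le65\hat b$, because $\mu^2\hat B_\perp/L\le\frac23\hat k$.

Now let $\delta=7\alpha/z^3<1$, and interpolate with the nonnegative kernels $K_f+\lambda B_\varepsilon$. Equations (\ref{conv})--(\ref{Psi}) hold with $B_\varepsilon$ in place of $B$, and still with $\Psi=\int b\,C^\lambda d\tau$. Integrating Eq.~(\ref{conv}) over $\tau$ gives the familiar inequality $\partial_\lambda\chi^\lambda(0)\le\|B_\varepsilon\|\chi^\lambda(0)^2$. Hence
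\begin{equation}
\|B_\varepsilon\|\,\chi^\lambda(0)\le\frac{\delta}{1-\lambda\delta}\;,\qquad\Psi(\lambda)\le(1-\lambda\delta)^{-10}F_{\rm L}\;.
\end{equation}
By Eq.~(\ref{p}), the $\lambda$-derivative of $\int b_\varepsilon C^\lambda d\tau$ has modulus at most $65\delta(1-\lambda\delta)^{-11}F_{\rm L}$. Writing $F_{{\rm L},\varepsilon}=T\sum_n\hat b_\varepsilon\chi_f$ for the Lifshitz force of the dielectric, we arrive at
\begin{equation}
|F_\varepsilon-F_{{\rm L},\varepsilon}|\le\frac{13}{2}\Big[\Big(1-\frac{7\alpha}{z^3}\Big)^{-10}-1\Big]F_{\rm L}\;.\label{R4}
\end{equation}
The right side is the same for all materials.

For a given material this is also a bound on the relative error. If $L|\xi|\le1$, then $\kappa_1\le\sqrt\varepsilon\,\kappa$ and the monotonicity of $\varepsilon(i\xi)$ give
\begin{equation}
r_p\ge r_0\equiv\frac{\sqrt{\varepsilon(i/L)}-1}{\sqrt{\varepsilon(i/L)}+1}\;,\qquad\hat b_\varepsilon\ge\tfrac12r_0\hat b\;.
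\end{equation}
By Eqs.~(\ref{khat}) and (\ref{M}), $\hat b/\hat b(0)$ is bounded below by a positive number for $x\le1$, and bounded above by a numerical multiple of $e^{-x/4}$ for all $x$. Since $\chi_f$ is nonincreasing, the terms with $L|\xi_n|\le1$ carry at least a fixed fraction of $F_{\rm L}$. Thus $F_{\rm L}$ is at most a numerical multiple of $F_{{\rm L},\varepsilon}/r_0$, and $r_0$ does not decrease with $z$. We conclude that $F_\varepsilon=F_{{\rm L},\varepsilon}[1+O(\alpha/z^3)]$, uniformly in temperature, coupling and polarization.

\section{Conclusion}

We have controlled the equilibrium force on a two-level atom near a plane wall to all orders in the atom-field coupling. Near a conductor, the higher orders taken together can only strengthen the attraction, and they cannot raise it above the image force except through the size of the atom. The relative error of the second-order result is at most $\gamma(1+\eta)-1$ at all distances $z\ge2a$ and all temperatures. With the exact polarizability of the isolated atom, the error of the Lifshitz formula falls as $\alpha/z^3$, and this remains true for an absorbing wall.

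At low temperature the van der Waals law keeps its bare coefficient, while the Casimir-Polder and Lifshitz laws hold with the dressed polarizability. At high temperature the force saturates at the van der Waals value for every coupling. In equilibrium the polarization direction affects the magnitude of the force but never its sign. The reversals found in Refs.~\cite{ZY,ZYW} therefore require a departure from equilibrium, at any coupling strength.

Our results concern the two-level model in equilibrium. They do not cover the transient force on an atom prepared in a bare state, nor the full hydrogen problem posed in Ref.~\cite{Olivieri}, and we have not optimized the numerical constants. Extending Eqs.~(\ref{R2}) and (\ref{R3}) to many-level atoms would require a substitute for the Ising representation.

\end{document}
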